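# Exotic hyperbolic gluing without loss of decay or smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We glue asymptotically hyperbolic initial data sets across regions that reach conformal infinity, in all dimensions $n\ge3$. No derivatives are lost, and every decay rate up to the Schwarzschild–anti-de Sitter rate $z^n$ is preserved. This range is sharp. The two conformal infinities need not agree. We also glue within the class of data that are $C^\infty$ up to the conformal boundary. This covers any two smoothly compactifiable metrics of constant scalar curvature, and any two smoothly compactifiable three-dimensional vacuum data sets with smooth rescaled Weyl tensor.

## 1. Introduction

### 1.1 Known results

Chruściel and Delay [CD] adapted the Carlotto–Schoen gluing [CS] to asymptotically hyperbolic (AH) data, in regions that reach the conformal boundary $\{z=0\}$. Their Theorems 1.1, 3.3, 3.7 and 3.10 involve three losses.

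- **Decay.** If the data differ by $O(z^\sigma)$, their weighted $L^2$ estimates give a correction of size $o(z^b)$, where $b<\sigma-\frac{n-1}2$ and $0\le b\le\frac{n+1}2$. Thus $\sigma>\frac{n-1}2$ is required, and the rate $\sigma=n$ is roughly halved.
- **Derivatives.** Metrics of class $C^{k+4}$, $k>n/2$, give a metric of class $C^{k+2-\lfloor n/2\rfloor}$.
- **Conformal smoothness.** As they point out at the end of their §3.5, the boundary regularity of the glued data is well below what the conformal Einstein equations require.

To my knowledge these remain the best results on localized gluing up to infinity. They are the ones used in [CD2, CDW].

The solution operators of Chruściel–Cogo–Nützi [CCN] and Martinian [M] avoid the loss of derivatives for Corvino–Schoen-type gluing, whose gluing region stays away from infinity. The boundary connected sums of [ILS, AILS] use the conformal method and change the data everywhere. The construction in [AILS] preserves the shear-free condition and polyhomogeneity, but does not assert smoothness. In the asymptotically flat case, the loss of decay in [CS] has been addressed in [ACR, MT, LL].

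### 1.2 Setting

Fix $n\ge3$, $\tau\in\mathbb R$, an integer $k\ge0$, $\alpha\in(0,1)$ and $\delta\in(0,1]$. Put $2\Lambda=n(n-1)(\tau^2-1)$.

Let $\overline M$ be an $n$-manifold with boundary, with interior $M$ and boundary defining function $z$. Tensors are measured by their components in smooth charts of $\overline M$. Boundary charts are written $x=(y,z)$. "Smooth" and $C^\infty$ always mean smooth up to $\partial M$.

A field $v$ lies in $C^k_s$ if $z^{-s}v$ is uniformly bounded in $C^{k,\alpha}$ on the balls $|x-x_0|<z(x_0)/2$, rescaled to unit size.

We describe initial data $(g,K)$ by triples $D=(\bar g,\Pi,\kappa)$, where
$$g=z^{-2}\bar g,\qquad K=\kappa g+z^{-2}\mathring\Pi ,$$
and $\mathring\Pi=\operatorname{tf}_{\bar g}\Pi$ is the trace-free part of the symmetric tensor $\Pi$. The constraint map is
$$\Phi(D)=(\rho,zJ),\qquad \rho=R(g)-|K|^2+(\operatorname{tr}K)^2-2\Lambda,\qquad J=\operatorname{div}K-d\operatorname{tr}K .$$
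Let $\|\cdot\|_s$ be the norm of $C^{k+2}_s\times C^{k+1}_s\times C^{k+1}_s$. It measures decay of order $z^s$ in the $g$-norm.

We call $D$:

- *AH* if $\Pi,\ \kappa-\tau\in C^{k+1}_\delta$, and $\bar g$ differs by an element of $C^{k+2}_\delta$ from a smooth metric with $|dz|=1$ on $\partial M$;
- *smooth* if it is AH and $\bar g,\Pi,\kappa$ are smooth;
- *vacuum* if $\Phi(D)=0$;
- *umbilic* if $\Pi=0$ and $\kappa=\tau$, so that $\Phi(D)=(R(g)+n(n-1),0)$.

Hyperbolic space is $D_{\mathbb H}=(e,0,\tau)$, where $e$ is the Euclidean metric on $\{z\ge0\}$. On AH data we use the distance
$$d(D,D')=\|D-D'\|_0+\big\|\big(z\partial(\bar g-\bar g'),\ \Pi-\Pi',\ \kappa-\kappa'\big)\big\|_{C^{k+1}_\delta}.$$
It is bounded by a multiple of $\|D-D'\|_\delta$, but it also allows the conformal infinities to differ.

Let $U\subset\overline M$ be a connected, relatively compact open set that meets $\partial M$. Norms are taken over $U$. Let $\chi\in C^\infty(\overline M,[0,1])$ satisfy $\{0<\chi<1\}\Subset U$. A *gluing* of $D$ and $\hat D$ is an AH data set $\tilde D$ that equals $(1-\chi)D+\chi\hat D$ outside a compact subset of $U$ and satisfies
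$$\Phi(\tilde D)=(1-\chi)\Phi(D)+\chi\Phi(\hat D).$$
A gluing of vacuum data is vacuum. By definition, a gluing has the same differentiability as the given data.

### 1.3 New results

**Theorem 1.** Let $D_0$ be AH and let $\delta\le\sigma\le n$. There are $\varepsilon,C>0$ such that the following holds for all AH data $D,\hat D$ within distance $\varepsilon$ of $D_0$.

1. There is a gluing $\tilde D$ with $\tilde\kappa=(1-\chi)\kappa+\chi\hat\kappa$. It is umbilic if $D$ and $\hat D$ are.
2. If also $\|\hat D-D\|_\sigma<\varepsilon$, this gluing can be chosen so that
$$\|\tilde D-D\|_\sigma\le C\|\hat D-D\|_\sigma .$$

For every $\sigma>n$, assertion 2 is false, already for a half-annulus in hyperbolic space.

Since $\delta$ may be decreased, all rates $0<\sigma\le n$ are covered.

Now take *any* two AH data sets $D,\hat D$, possibly on different manifolds, and a boundary point of each. Identify neighbourhoods of the two points by charts $(y,z)$ centred there in which both compactified metrics equal $e$ at the origin. Put $B_\lambda=\{|x|<\lambda,\ z\ge0\}$.

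**Theorem 2.** For all small $\lambda$ there is a gluing $\tilde D$ as in Theorem 1(1), equal to $\hat D$ on $B_\lambda$ and to $D$ outside $B_{2\lambda}$. If $\|\hat D-D\|_\sigma<\infty$ with $\delta\le\sigma\le n$, we can arrange $\|\tilde D-D\|_\sigma\le C\|\hat D-D\|_\sigma$ on $B_{3\lambda}$, with $C$ independent of $\lambda$.

For $n=3$ put
$$E=\operatorname{Ric}(g)+(\operatorname{tr}K)K-K^2-\tfrac{2\Lambda}3g,\qquad C_{ijl}=\nabla_iK_{jl}-\nabla_jK_{il}.$$
For vacuum data these tensors encode the electric and magnetic parts of the spacetime Weyl tensor. For smooth data, the condition
$$|E|_g+|C|_g=O(z^3)\tag{W}$$
says that the rescaled Weyl tensor is smooth up to infinity.

**Theorem 3.** In the situation of Theorem 2, let $D$ and $\hat D$ be smooth. In each of the following cases there is, for all small $\lambda$, a **smooth** gluing equal to $\hat D$ on $B_\lambda$ and to $D$ outside $B_{2\lambda}$.

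- **(a)** $\hat D-D\in z^nC^\infty$. Then $\tilde D-D\in z^nC^\infty$, and $\tilde D$ has the properties in Theorem 1(1). The same holds for a general $U$, if $D$ and $\hat D$ are $C^\infty$-close to a smooth $D_0$.
- **(b)** Both data sets are umbilic and vacuum, that is, $R(g)=R(\hat g)=-n(n-1)$. Then so is $\tilde D$.
- **(c)** $n=3$, and both data sets are vacuum and satisfy (W). Then $\tilde D$ satisfies (W).

In (b) and (c) no relation between the two data sets is assumed, and we use charts in which the compactified metrics have the normal form $dz^2+h_z$.

**Corollary 4.** Any two AH vacuum data sets with the same $n$ and $\tau$ have a vacuum boundary connected sum, at any two boundary points, that leaves them unchanged outside arbitrarily small neighbourhoods of those points. Each of the following properties can be retained if both data sets have it:

- constant mean curvature;
- being smooth and umbilic;
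- for $n=3$, being smooth and satisfying (W).

For $\tau=1$, the last class consists of smooth hyperboloidal data for Friedrich's conformal field equations [F]; see Remark 7.3. This removes the drawback noted in [CD, §3.5], as well as the assumption there that infinity is locally conformally flat.

I do not claim a smooth gluing for general $K$ outside cases (a)–(c). In case (c) the mean curvature is not prescribed.

**Methods and credit.** The kernels in §3 are variants of the conic and Bogovskii-type operators of [MT, MOT, IMOT]. Formal solutions followed by flat corrections are a standard device, used for the constraints in [H]. The obstruction in §6 goes back to [ACF], and removing it by a quadratic effect is in the spirit of [CR]. Rescaling at a boundary point, and the deduction of Corollary 4, follow [CD]. I use the standard calculus of classical pseudodifferential operators (ΨDOs) and their boundedness on Hölder and $L^p$-Sobolev spaces.

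## 2. Preliminaries

### 2.1 Structure of the constraint map

With all operations taken with respect to $\bar g$, the conformal transformation laws give
$$
\begin{aligned}
\rho&=z^2R(\bar g)+2(n-1)z\Delta z+n(n-1)\big(1-|dz|^2+\kappa^2-\tau^2\big)-|\mathring\Pi|^2,\\
zJ&=z\operatorname{div}\mathring\Pi-n\mathring\Pi(\nabla z,\cdot)-(n-1)z\,d\kappa .
\end{aligned}\tag{2.1}
$$
In a boundary chart, $\Phi(D)$ is therefore a smooth function of $\bar g$, $\kappa$ and
$$\mathbf j=(z\partial\bar g,\ z^2\partial^2\bar g,\ \Pi,\ z\partial\Pi,\ z\partial\kappa).$$

It follows that $\Phi$ is continuous from AH data, with the distance $d$, into $C^k_\delta$ on compact subsets of $U$. For the term $1-|dz|^2$, integrate its $z$-derivative from the boundary.

It also follows that $\Phi$ commutes with the dilations $D^\lambda(x)=D(\lambda x)$, applied to components. If $D$ is AH and $\bar g(0)=e$, then $d(D^\lambda,D_{\mathbb H})=O(\lambda^\delta)$ on bounded sets. If $D$ is smooth, then $D^\lambda-D_{\mathbb H}=O(\lambda)$ in $C^\infty$.

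For $u=(u_1,u_2)$ write $D+u=(\bar g+u_1,\Pi+u_2,\kappa)$, and let $P_Du$ be the linearization of $\Phi$ in this direction. If $\bar g$ is constant and $\Pi=0$, then (2.1) gives
$$
P_Du=z^{n+1}\Big(\partial^i\partial^j(z^{1-n}u_{1,ij})-\partial^i(z^{1-n}\partial_i\operatorname{tr}u_1),\ \ \partial^j(z^{-n}\mathring u_{2,ij})\Big).\tag{2.2}
$$
For constant $w$ we then have $P_D(z^sw)=z^sI(s)w$, where
$$
I(s)w=(s-n)\Big((s-n+1)w_1(\nabla z,\nabla z)-s|dz|^2\operatorname{tr}w_1,\ \ \mathring w_2(\nabla z,\cdot)\Big).\tag{2.3}
$$
Thus $I(s)$ is onto for $s>n$, while $I(n)=0$. Consequently, for general $D$ and $w$,
$$
P_D(z^nw)=z^n\big(a\cdot(z\partial w,\,z^2\partial^2w_1)+b\cdot w\big),\tag{2.4}
$$
where $a,b$ are smooth functions of $(\bar g,\mathbf j)$ and **$b=0$ when $\mathbf j=0$**.

Finally, $\Phi$ is affine in $z^2\partial^2\bar g$ and $z\partial\Pi$, with coefficients depending only on $\bar g$. Hence $\Phi(D+u)-\Phi(D)-P_Du$ is a sum of terms
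$$
c(\bar g,\mathbf j,u,z\partial u_1)\cdot(u,\,z\partial u_1)\cdot(u,\,z\partial u,\,z^2\partial^2u_1),\qquad c\text{ smooth}.\tag{2.5}
$$

**Umbilic data.** For these, all arguments of §§4–5 apply verbatim to the first component of $\Phi$ alone, with $u_2=0$. This gives the umbilic assertions in Theorems 1, 2 and 3(a).

### 2.2 Two tools

**Lemma 2.1 (Graves).** Let $P:X\to Y$ be a bounded surjection of Banach spaces. There is $C>0$ with the following property. If $G$ is $C^1$ on $\{\|u\|\le r\}$, with $\|G'-P\|\le1/C$ and $C\|G(0)\|\le r$, then $G$ has a zero of norm at most $C\|G(0)\|$.

*Proof.* Choose $C$ so that every $f$ has a preimage of norm at most $\frac C2\|f\|$. Start from $u^0=0$, and let $u^{j+1}-u^j$ be such a preimage of $-G(u^j)$. Then $\|G(u^{j+1})\|\le\frac12\|G(u^j)\|$. ∎

**The domain $\Omega$.** Let $\mathcal K\subset U$ be compact. Enlarge it so that it is connected and meets $\partial M$. Choose a collar with $\partial_z$ orthogonal to $\partial M$ for the metric $\bar g_0$ of $D_0$. Take $\psi\in C_c^\infty(U)$ equal to $1$ near $\mathcal K$ and independent of $z$ for small $z$. For a regular value $c\in(0,1)$, let $\Omega$ be the component of $\{\psi\ge c\}$ containing $\mathcal K$.

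Then $\Omega\subset U$ is a compact manifold with corners, with connected interior. Near $\partial M$ it is the product of a smooth domain in $\partial M$ with a $z$-interval.

## 3. Kernels with controlled support

On trace-free symmetric tensors on $\mathbb R^n$ consider
$$A_2H=\partial_i\partial_jH_{ij}\quad(n\ge2),\qquad (A_1\Sigma)_i=\partial_j\Sigma_{ij}\quad(n\ge3).$$

**Lemma 3.1.** For $m=1,2$ and any open cone $\Gamma$, there is a kernel $\mathcal E$ with trace-free values such that $A_m\mathcal E=\delta_0\,\mathrm{Id}$. It is homogeneous of degree $m-n$, smooth away from $0$, and supported in $\Gamma\cup\{0\}$.

*Proof.* Let $\theta$ be a unit vector and put $\eta=\theta\cdot\xi$. The tensor
$$H=\operatorname{tf}\Big(\eta\,\theta\otimes\theta+\frac{\theta\otimes\xi+\xi\otimes\theta}{2(n-1)}\Big)$$
satisfies $H(\xi,\xi)=\eta^3$. For a vector $v$ put
$$G=|\xi|^2H-\xi\otimes H\xi-H\xi\otimes\xi+\eta^3e,\qquad S=\eta(v\otimes\theta+\theta\otimes v)-(v\cdot\xi)\,\theta\otimes\theta .$$
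Then $G\xi=0$, $\operatorname{tr}G=(n-2)\eta^3$ and $S\xi=\eta^2v$. So $\Sigma=\eta^3S-\frac{\operatorname{tr}S}{n-2}G$ is trace-free, and $\Sigma\xi=\eta^5v$.

In both cases we have found a homogeneous polynomial $p_\theta(\xi)$, smooth in $\theta$, with $A_mp_\theta(\partial)=(\theta\cdot\partial)^N$, where $N=3$ or $5$. The distribution
$$\langle T_\theta,\varphi\rangle=\int_0^\infty\frac{t^{N-1}}{(N-1)!}\,\varphi(t\theta)\,dt$$
satisfies $(\theta\cdot\partial)^NT_\theta=\delta_0$. Set $\mathcal E=\int\psi(\theta)\,p_\theta(\partial)T_\theta\,d\theta$, where $\psi\in C_c^\infty(\Gamma\cap S^{n-1})$ has integral $1$. In polar coordinates, $\mathcal E$ is a sum of derivatives of order $N-m$ of functions $|x|^{N-n}\psi'(x/|x|)$, with $\psi'\in C_c^\infty(\Gamma\cap S^{n-1})$. ∎

**Lemma 3.2.** Let $Q$ be the closure of a bounded connected Lipschitz domain, and let $V\Subset\operatorname{int}Q$ be a ball. There are finitely many $\psi_j,r_j\in C_c^\infty$ and compactly supported kernels $\mathcal E_j$, smooth away from $0$ and homogeneous of degree $m-n$ near $0$, such that $\sum\psi_j=1$ near $Q$, $A_m\mathcal E_j=\delta_0-r_j$, and
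$$x+\operatorname{supp}\mathcal E_j\subset\{x\}\cup\operatorname{int}Q,\qquad x+\operatorname{supp}r_j\subset V\qquad\text{for }x\in Q\cap\operatorname{supp}\psi_j.\tag{3.1}$$

Put $SF=\sum\mathcal E_j*(\psi_jF)$ and $RF=\sum r_j*(\psi_jF)$. Then $S$ is a ΨDO of order $-m$, and for $F$ supported in $Q$,
$$A_mSF=F-RF,\qquad\operatorname{supp}SF\subset Q,\qquad RF\in C_c^\infty(V).\tag{3.2}$$

*Proof.* Given $v\ne0$, take the kernel of Lemma 3.1 for a narrow cone about $v$, and cut it off in a thin shell about $|x|=|v|$. The result $\mathcal E_v$ satisfies $A_m\mathcal E_v=\delta_0-r_v$, where $r_v$ is smooth and supported as close to $v$ as we wish.

Join $x_0\in Q$ to a point of $V$ by a polygon that lies in $\operatorname{int}Q\setminus\{x_0\}$ after leaving $x_0$. Let $v_1,\dots,v_l$ be its sides, with $v_1$ inside an interior cone of $Q$ valid at all points near $x_0$. The kernel
$$\mathcal E=\mathcal E_{v_1}+\mathcal E_{v_2}*r_{v_1}+\dots+\mathcal E_{v_l}*r_{v_{l-1}}*\dots*r_{v_1}$$
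satisfies $A_m\mathcal E=\delta_0-r_{v_l}*\dots*r_{v_1}$. If the cones and shells are thin, (3.1) holds for $x\in Q$ near $x_0$. Compactness and a partition of unity finish the proof. ∎

## 4. Gluing without loss of decay

For a compact set $\Omega$, let $Y_s(\Omega)$ consist of the sources in $C^k_s$ supported in $\Omega$. Let $X_s(\Omega)$ consist of the $u$ supported in $\Omega$ with finite norm
$$
\|u\|_{X_s}=\begin{cases}\|u\|_s,&0<s<n,\\[2pt] \|u\|_n+\|z\partial(z^{-n}u)\|_{C^{k+1}_\delta\times C^k_\delta},&s=n+\delta.\end{cases}
$$
Only these values of $s$ are used. The space $X_{n+\delta}$ contains both the fields with $\|u\|_{n+\delta}<\infty$ and those in $z^nC^\infty$.

The operator $P_D:X_s\to Y_s$ is bounded, and it is norm-continuous in $D$ for the distance $d$. For $s<n$ this is immediate. For $s=n+\delta$ it follows from (2.4), since $b\in C^k_\delta$.

### 4.1 The model problem

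**Lemma 4.1.** Let $B=\square\times[0,1]$, where $\square\subset\mathbb R^{n-1}$ is a closed unit cube. Then $P_{\mathbb H}:=P_{D_{\mathbb H}}$ maps $X_s(B)$ onto $Y_s(B)$.

*Proof.* **Step 1: smooth sources supported in a ball $V\Subset\operatorname{int}B$.** We find a solution in $z^nC^\infty$ supported in $B$. Write $f=(f_1,f_2)$.

By (2.2), the second equation is solved by $u_2=z^n\,\mathcal E*(z^{-n-1}f_2)$, where $\mathcal E$ is the kernel of Lemma 3.1 for a narrow cone about $-\partial_z$.

Let $L$ be the first component of $P_{\mathbb H}$. For functions $a,t$, formula (2.2) gives
$$
\begin{aligned}
L(a\,dz^2)&=-(n-1)(z\partial_z-n)a-z^2\Delta_ya,\\
L\big(t\,(|dy|^2-(n-2)dz^2)\big)&=-(n-1)(z\partial_z-n+2)(z\partial_z-n)t .
\end{aligned}
$$
Put $\mathsf m(a)(y)=\int_0^1z^{1-n}a\,dz$. For $a$ compactly supported in $0<z<1$, integration by parts gives
$$\mathsf m\big(L(a\,dz^2)\big)=2(n-1)\mathsf m(a)-\Delta_y\mathsf m(z^2a).$$
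Choose $\beta\in C_c^\infty(0,1)$ with $\mathsf m(\beta)=\frac1{2(n-1)}$ and $\mathsf m(z^2\beta)=0$. Take $a=\mathsf m(f_1)(y)\,\beta(z)$. Then $f'=f_1-L(a\,dz^2)$ satisfies $\mathsf m(f')=0$. Define
$$v=z^{n-2}\int_0^zr^{1-n}f'(y,r)\,dr,\qquad t=\frac{z^n}{n-1}\int_z^1r^{-n-1}v(y,r)\,dr .$$
Then $v\in C_c^\infty(\operatorname{int}B)$, and $t\in z^nC^\infty$ is supported in $B$. The tensor $u_1=a\,dz^2+t(|dy|^2-(n-2)dz^2)$ solves $Lu_1=f_1$.

**Step 2: $s=n+\delta$.** The field $F=z^{-n-1}f\in C^k_{\delta-1}$ is integrable. Extend it by zero and apply Lemma 3.2 on $Q=B$ to each of its two components. This gives trace-free fields $(H,\Sigma)=SF$. By (2.2), $u=(z^{n-1}H,z^n\Sigma)$ satisfies
$$P_{\mathbb H}u=f-z^{n+1}RF.$$
Step 1 handles the last term. It remains to show $\|u\|_{n+\delta}<\infty$, that is,
$$\mathcal E_j*(\psi_jF)\in C^{k+m}_{\delta-1+m}.$$

If $\operatorname{supp}\psi_j$ misses the bottom face of $B$, then by (3.1) the convolution is compactly supported in $\{z>0\}$, and the claim is clear.

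Otherwise (3.1) and homogeneity force $\operatorname{supp}\mathcal E_j\subset\{z\ge c|x|\}$ for some $c>0$. On the ball of radius $t/2$ about a point at height $t$, the convolution therefore only involves points within distance $Ct$. Split $F$ smoothly into a part supported in $\{z\ge t/8\}$ and a part supported in $\{z\le t/4\}$, and rescale by $t$.

The first part has $C^{k,\alpha}$ norm $O(t^{\delta-1})$, and convolution gains $m$ derivatives. The second has $L^1$ norm $O(t^{\delta-1})$, because $\delta>0$, and it only meets the smooth part of the kernel. Rescaling the kernel contributes the factor $t^m$. This proves the claim.

**Step 3: $0<s<n$.** Use a dyadic partition of unity to write $f=\sum f_\iota$. Each $f_\iota$ is supported in $B_\iota\cap\{z\ge\ell_\iota/4\}$, where $B_\iota\subset B$ is a horizontal translate of $\ell_\iota B$ and $\ell_\iota\in\{1,\frac12,\frac14,\dots\}$. Boxes of equal size have bounded overlap.

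Rescaled to $B$, the piece $f_\iota$ has $Y_{n+\delta}$ norm at most $C\ell_\iota^s\|f\|_{Y_s}$. Step 2 and the open mapping theorem give a solution $u_\iota$ supported in $B_\iota$. Its rescaled Hölder norms at height $z$ are at most $C\ell_\iota^s(z/\ell_\iota)^n\|f\|_{Y_s}$. Since
$$\sum_{\ell\ge z,\ \ell\text{ dyadic}}\ell^{s-n}z^n\le Cz^s,$$
the locally finite sum $\sum u_\iota$ lies in $X_s(B)$. ∎

### 4.2 General backgrounds

**Proposition 4.2.** For $D_0$ AH and $\Omega$ as in §2.2, the map $P_{D_0}:X_s(\Omega)\to Y_s(\Omega)$ is onto.

*Proof.* Let $\mathcal R$ be the range. Call $x_0\in\Omega$ *good* if it has a neighbourhood such that every $f\in Y_s(\Omega)$ supported there lies in $\mathcal R$. By a partition of unity, it suffices to show that every point is good.

*Points of $\partial M$.* Choose a chart centred at $x_0$, with $\bar g_0(0)=e$, in which $\Omega$ is locally $\{z\ge0\}$ or $\{z\ge0,\ y^1\ge0\}$. Choose $\square$ so that $\lambda B$ is a neighbourhood of $x_0$ in $\Omega$. As $\lambda\to0$, we have $P_{D_0^\lambda}\to P_{\mathbb H}$ in norm on $X_s(B)$. Surjectivity is an open condition, so $x_0$ is good by Lemma 4.1.

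*Moving sources in $M$.* Let $x_0\in\Omega\cap M$. Choose a chart centred at $x_0$, with $\bar g_0(0)=e$, in which $\Omega$ is locally the whole space or a half-space. Let $Q$ be the closed unit ball or half-ball accordingly, and let $V\Subset\operatorname{int}Q$ be a ball.

For trace-free $H,\Sigma$ supported in $Q$, put $u=(r^2H(x/r),\,r\Sigma(x/r))$. As $r\to0$,
$$(P_{D_0}u)(r\,\cdot)\longrightarrow\big(z(x_0)^2A_2H,\ z(x_0)A_1\Sigma\big)$$
in the operator norm $C^{k+2,\alpha}\times C^{k+1,\alpha}\to C^{k,\alpha}$. By (3.2), the limit operator becomes onto once we add arbitrary sources supported in $\overline V$. By openness the same holds for small $r$. So every source supported in $rQ$ is congruent modulo $\mathcal R$ to one supported in $r\overline V$.

For interior points the bound on $r$ is locally uniform in $x_0$. Take $V$ to be the concentric ball of radius $\frac12$ and iterate. A source supported in a neighbourhood of $x_0$ of locally uniform size can thus be moved into an arbitrarily small neighbourhood of $x_0$. Hence an interior point that is a limit of good points is good.

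The good points of $\operatorname{int}\Omega$ therefore form an open and closed set, which is nonempty by the first step. So all interior points are good. At the remaining points of $\Omega\cap M$, the half-ball case moves sources into the interior. ∎

### 4.3 Proofs of Theorems 1 and 2

*Existence.* Define $D_\chi$ by interpolating $\bar g^{-1}$, $\Pi$ and $\kappa$ linearly with $\chi$. Interpolating inverse metrics preserves $|dz|=1$ on $\partial M$. So $D_\chi$ is AH and close to $D_0$. The error
$$f=(1-\chi)\Phi(D)+\chi\Phi(\hat D)-\Phi(D_\chi)$$
is supported in $\mathcal K=\overline{\{0<\chi<1\}}$ and is small in $C^k_\delta$.

Apply Lemma 2.1 on $X_s(\Omega)$ to
$$G(u)=\Phi(D_\chi+u)-\Phi(D_\chi)-f.$$
Its derivative $P_{D_\chi+u}$ is close to the surjection $P_{D_0}$. If $s\ge\delta$ and $f$ is small in $Y_s$, we obtain a gluing $\tilde D=D_\chi+u$ with $\|u\|_{X_s}\le C\|f\|_{Y_s}$. The choice $s=\delta$ proves assertion 1.

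*Decay.* Put $v=\hat D-D$. Up to terms quadratic in $v$, we have $D_\chi=D+\chi v$ and $f=[\chi,\Phi'(D)]v$. Every coefficient of this commutator contains $z\partial\chi$ or $z^2\partial^2\chi$, and so is $O(z)$. Hence
$$\|f\|_{C^k_{\min(\sigma+1,\,2\sigma)}}\le C\|v\|_\sigma .\tag{4.1}$$
Take $s=\sigma$ if $\sigma<n$, and $s=n+\delta$ if $\sigma=n$. In both cases $\|u\|_\sigma\le C\|v\|_\sigma$. This proves assertion 2.

*Sharpness.* Let $\sigma>n$, let $U=B_2\setminus\overline B_1$, and let $\chi$ be a radial cutoff passing from $1$ to $0$ in $U$. Its trace-free Hessian is not identically zero. So there is a trace-free $h\in C_c^\infty(U\cap M)$ with
$$c:=\int z^{1-n}h_{ij}\,\partial_i\partial_j\chi\,dx\ne0.$$
Take $D=D_{\mathbb H}$ and $\hat D=D+t(h,0)$. By (2.2), any gluing satisfies
$$\int z^{-n-1}\rho(\tilde D)\,dx=\int z^{-n-1}\chi\,\rho(\hat D)\,dx=ct+O(t^2).$$
Suppose $\tilde D=D+u$ with $\|u\|_\sigma=O(t)$. By (2.2), $z^{-n-1}Lu_1$ is a divergence, and its flux through $\{z=r\}$ is $O(r^{\sigma-n})$. Its integral therefore vanishes. By (2.5), the left side above is then $O(t^2)$, a contradiction. This completes the proof of Theorem 1.

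*Theorem 2.* Apply Theorem 1 to $D^\lambda$ and $\hat D^\lambda$, with $D_0=D_{\mathbb H}$ and $U=B_2\setminus\overline B_1$. Then undo the dilation. Both sides of the estimate scale by the same factor $\lambda^\sigma$. ∎

## 5. Corrections that are smooth up to the boundary

**Proposition 5.1.** Let $D_0$ be smooth and let $\mathcal K\subset U$ be compact. Let $D$ be a smooth data set, and let $f\in z^{n+1}C^\infty$ be supported in $\mathcal K$. If $(D,f)$ is sufficiently close to $(D_0,0)$ in $C^\infty(U)$, there is $u\in z^nC_c^\infty(U)$ with
$$\Phi(D+u)=\Phi(D)+f.$$

We need a regularity lemma in which the smallness condition does not depend on the order.

**Lemma 5.2.** Let $T$ be a ΨDO of order $0$ on a closed manifold, and let $1<p<\infty$. There is $\epsilon>0$ such that the following holds for all $m\ge0$. If $a\in C^{m+1}$ is a bundle map with $\sup|a|\le\epsilon$, $\phi\in W^{m,p}$ and $(1+aT)\phi\in W^{m+1,p}$, then $\phi\in W^{m+1,p}$.

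*Proof.* Choose $\epsilon$ so that $\|aT\|_{L^p\to L^p}\le\frac12$. If $X$ is a product of $m$ covariant derivatives along smooth vector fields, then $[X,aT]$ maps $W^{m,p}$ to $W^{1,p}$. Replacing $\phi$ by $X\phi$ reduces the claim to $m=0$.

Let $J_t$ be Friedrichs mollifiers. By Friedrichs' lemma, $[J_t,aT]$ is bounded from $L^p$ to $W^{1,p}$ uniformly in $t$. So $(1+aT)J_t\phi$ is bounded in $W^{1,p}$. For any first-order covariant derivative $X$, it follows that $(1+aT)XJ_t\phi$ is bounded in $L^p$. Hence so is $XJ_t\phi$. ∎

*Proof of Proposition 5.1.* Fix $n<p<\infty$ and $\Omega$ as in §2.2. Extend $\overline M$ across its boundary, embed a neighbourhood of $\Omega$ in a closed manifold $N$, and extend $\bar g_0$ to $N$. Let $\dot W^{m,p}$ be the space of $W^{m,p}(N)$ fields supported in $\Omega$.

**Step 1: the base space.** Let $\mathcal S$ be the space of $u=z^nw$ with $w$ smooth on $\overline M$ and supported in $\Omega$. Let $\mathcal X$ be its completion in the norm
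$$\|w\|_{W^{1,p}(\Omega)}+\|z\partial^2w_1\|_{L^p(\Omega)}.$$
By Sobolev embedding, this norm bounds $w$ and $z\partial w_1$ pointwise. In (2.4) the function $b/z$ is smooth, because $\mathbf j$ vanishes on $\partial M$. The terms (2.5) carry a factor $z^{2n}$. Therefore
$$u\mapsto z^{-n-1}\big(\Phi(D+u)-\Phi(D)\big)$$
is $C^1$ from a neighbourhood of $0$ in $\mathcal X$ to $L^p(\Omega)$, with derivative jointly continuous in $(D,u)$. Write $\mathcal P=z^{-n-1}P_{D_0}$.

*The space $\mathcal P\mathcal S$ is dense in $L^p(\Omega)$.* Indeed, by Proposition 4.2 with $\delta=1$, every element of $C_c^\infty(\operatorname{int}\Omega)$ equals $\mathcal Pu$ for some $u=z^nw\in X_{n+1}(\Omega)$. Here $w$, $\partial w$ and $z\partial^2w_1$ are bounded. Such a $u$ lies in $\mathcal X$. To see this, localize, translate $w$ inward from the lateral boundary, replace $w(y,z)$ by $w(y,z+t)$ near $\partial M$, mollify, and use dominated convergence.

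**Step 2: trace-free corrections.** For $H\in\dot W^{m+2,p}$ and $\Sigma\in\dot W^{m+1,p}$ put
$$v=(z^{n-1}H,\ z^n\Sigma),\qquad \mathbf v=(H/z,\ \partial H,\ \Sigma).$$
The formula $H/z=\int_0^1(\partial_zH)(y,tz)\,dt$ and Minkowski's inequality give $\mathbf v\in\dot W^{m+1,p}$. They also give $v\in\mathcal X$, since $C_c^\infty(\operatorname{int}\Omega)$ is dense in these spaces. For a metric $\gamma$ define, using a fixed connection $\partial$,
$$A_\gamma(H,\Sigma)=\Big((\gamma^{ik}\gamma^{jl}-\gamma^{ij}\gamma^{kl})\partial_k\partial_lH_{ij},\ \ \gamma^{jl}\big(\partial_l\Sigma_{ij}-\tfrac1n\partial_i\Sigma_{jl}\big)\Big).$$

Suppose $H$ is $\bar g$-trace-free, and $D'$ is a smooth data set with $\bar g'=\bar g$ on $\partial M$. We claim that
$$z^{-n-1}\big(\Phi(D'+v)-\Phi(D')\big)=A_\gamma(H,\Sigma)+\Psi(x,\mathbf v),\qquad\gamma=\bar g'+z^{n-1}H,\tag{5.1}$$
where $\Psi$ is smooth and $\Psi(x,0)=0$.

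The top-order terms are as stated. The other nonlinear terms carry a factor $z^{2n-n-1}$. The other linear terms have the form $z^{-1}c(x)\cdot\mathbf v$ with $c$ smooth. Since $\mathbf j=0$ on $\partial M$, the boundary value of $c$ can be read off from (2.2). Modulo smooth multiples of $z\mathbf v$,
$$c\cdot\mathbf v=\Big((n-1)\,\bar g^{ij}\big(H_{ij}/z-\partial_{\nabla z}H_{ij}\big),\ 0\Big).$$
As $\bar g^{ij}H_{ij}=0$, the first entry equals $(n-1)(\partial_{\nabla z}\bar g^{ij})H_{ij}$. This too is a smooth multiple of $z\mathbf v$, which proves (5.1).

**Step 3: a parametrix preserving $\Omega$.** Cover $N$ by small charts, each with a truncated cone $\Gamma_j$ such that $x+\Gamma_j\subset\Omega$ for all points $x$ of $\Omega$ in the chart. A linear change of variables in Lemma 3.1 gives kernels $\mathcal E_{j,x'}$ for the constant metrics $\bar g_0(x')$, depending smoothly on $x'$. Choose them narrow enough, and cut them off away from the origin, so that they are supported in $\Gamma_j$. With a partition of unity $\psi_j$, put
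$$\mathcal Q\phi(x)=\operatorname{tf}_{\bar g_0(x)}\sum_j\int\mathcal E_{j,x'}(x-x')\,\psi_j(x')\phi(x')\,dx' .$$
Then $\mathcal Q$ is a ΨDO whose two components $\mathcal Q_H,\mathcal Q_\Sigma$ have orders $-2$ and $-1$. It preserves support in $\Omega$. Comparing principal symbols, $A_{\bar g_0}\mathcal Q-1$ has order $-1$.

Define $T_D:L^p(\Omega)\to\mathcal X$ by
$$T_D\phi=(z^{n-1}H,z^n\Sigma),\qquad (H,\Sigma)=\operatorname{tf}_{\bar g}\mathcal Q\phi.$$
By the linear part of (5.1), $\mathcal PT_{D_0}-1$ maps $L^p$ boundedly to $W^{1,p}$, so it is compact on $L^p(\Omega)$. Hence $\mathcal PT_{D_0}$ has closed range of finite codimension. By the density in Step 1, there is a finite-dimensional space $F\subset\mathcal S$ for which
$$F\times L^p(\Omega)\to L^p(\Omega),\qquad(u,\phi)\mapsto\mathcal P(u+T_{D_0}\phi)\tag{5.2}$$
is onto.

**Step 4: formal solution.** For $u$ in a small closed ball of $F$, the residual $\Phi(D+u)-\Phi(D)-f$ lies in $z^{n+1}C^\infty$. For $j\ge n+1$, adding $z^jt_j(y)$ to the data changes it by $z^jI(j)t_j+O(z^{j+1})$.

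Since $I(j)$ is onto, we can cancel all Taylor coefficients successively. The resulting $t_j(y,u)$ are smooth in $(y,u)$ and supported in $\Omega\cap\partial M$. Form the Borel sum
$$t(u)=\sum_{j\ge n+1}\zeta(z/\epsilon_j)\,z^jt_j(y,u),$$
where $\zeta$ is a cutoff equal to $1$ near $0$.

The $j$-th term and its $u$-derivative have $\mathcal X$-norm $O(\epsilon_j^{\,j-n-1+1/p})$. Choosing the $\epsilon_j$ small, we make $t(u)$ smooth and supported in $\Omega$, and make the map $u\mapsto t(u)\in\mathcal X$ **as small as we wish in $C^1$**. The residual
$$r(u)=z^{-n-1}\big(\Phi(D+u+t(u))-\Phi(D)-f\big)$$
vanishes to infinite order on $\partial M$, so it extends by zero to a smooth field on $N$.

**Step 5: exact solution.** Put
$$G(u,\phi)=z^{-n-1}\big(\Phi(D+u+t(u)+T_D\phi)-\Phi(D)-f\big).$$
If $(D,f)$ is close to $(D_0,0)$, then $G(0,0)$ is small in $L^p$, and on a small fixed ball $G'$ is close to the surjection (5.2). Lemma 2.1 gives a small zero $(u,\phi)$.

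**Step 6: regularity.** Suppose $\phi\in\dot W^{m,p}$, as is the case for $m=0$. Then $H\in\dot W^{m+2,p}\subset C^{m+1}$. Also $\Psi(x,\mathbf v)\in\dot W^{m+1,p}$, because $p>n$. Apply (5.1) with $D'=D+u+t(u)$:
$$A_\gamma\operatorname{tf}_{\bar g}\mathcal Q\phi=-r(u)-\Psi(x,\mathbf v)\in\dot W^{m+1,p}.$$
Modulo $W^{m+1,p}$, the left side is $(1+aT)\phi$. Here $T=(\partial^2\mathcal Q_H,\partial\mathcal Q_\Sigma)$ is a fixed operator of order $0$, $a\in C^{m+1}$, and
$$|a|\le C\big(|\gamma-\bar g_0|+|\bar g-\bar g_0|\big).$$
As $T\phi$ is supported in $\Omega$, we may extend $a$ to $N$ keeping $\sup|a|$ small. Lemma 5.2 gives $\phi\in\dot W^{m+1,p}$.

By induction $\phi$ is smooth on $N$. So $H$ and $\Sigma$ are smooth and vanish to infinite order on $\partial M$. The correction $u+t(u)+T_D\phi$ lies in $z^nC_c^\infty(U)$. ∎

**Proof of Theorem 3(a).** The error $f$ of §4.3 is smooth, and it is $O(z^{n+1})$ by (4.1). Apply Proposition 5.1 to $D_\chi$ and $f$. For half-balls, first dilate as in the proof of Theorem 2. ∎

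### Reduction of Theorem 3(b), (c)

Near a boundary point, a smooth AH metric has the normal form $z^{-2}(dz^2+h_z)$ for a suitable smooth defining function [GL, §5]. Put both metrics in this form, with $h=e$ at the origin, and dilate by $\lambda$.

Let $U=B_2\setminus\overline B_1$ and $\omega=\{\frac98\le|y|\le\frac{15}8\}$, and fix $z_1>0$ with $\omega\times[0,z_1]\subset U$. Choose $\chi$ so that, for $z\le z_1$, it is independent of $z$ and varies only over the interior of $\omega$. Let $\zeta(z)$ be a cutoff supported in $[0,z_1)$ and equal to $1$ near $0$.

It suffices to find smooth data $D^\sharp$ such that:

1. outside a fixed compact subset of $U$, they agree with $\hat D^\lambda$ on the inner side and with $D^\lambda$ on the outer side;
2. $D^\sharp\to D_{\mathbb H}$ in $C^\infty$ as $\lambda\to0$;
3. $\Phi(D^\sharp)=O(z^{n+1})$;
4. $D^\sharp$ is umbilic in case (b), and satisfies (W) in case (c).

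Indeed, Proposition 5.1 with $f=-\Phi(D^\sharp)$ then gives the gluing, and for $n=3$ a correction in $z^3C^\infty$ preserves (W). The difficulty lies in the $z^n$ coefficient of $\Phi$, because $I(n)=0$.

## 6. Constant scalar curvature: proof of Theorem 3(b)

Primes denote $\partial_z$. For $\bar g=dz^2+h$ put $\vartheta=\operatorname{tr}_hh'$. Then (2.1) becomes
$$\rho=z\big((n-1)\vartheta-z\vartheta'\big)+z^2\mathcal N,\qquad \mathcal N=R(h_z)-\frac n{4(n-1)}\vartheta^2-\frac14\big|\operatorname{tf}(h^{-1}h')\big|^2 .\tag{6.1}$$

Replace $h$ by $e^\varphi h$, where $\varphi=\sum_{j=1}^{n-1}\varphi_j(y)z^j$. The $z^j$ coefficient of $\rho$ becomes $(n-1)j(n-j)\varphi_j$ plus terms involving only $h$ and the $\varphi_i$ with $i<j$. So there is a unique such $\varphi=\varphi[h]$ with
$$\rho(e^\varphi h)=z^n\mathcal B(h)+O(z^{n+1}).$$
Both $\varphi[h]$ and $\mathcal B(h)$ are local in $y$. They vanish over open sets where $h$ already solves $\rho=0$. By (6.1), the corrected metric has $\vartheta=O(z)$, and $\mathcal B(h)$ is the $z^{n-2}$ coefficient of $\mathcal N(e^\varphi h)$.

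**Lemma 6.1.** If $H(y)$ and $Z(y)$ are trace-free for $h_0=h|_{z=0}$, then
$$\mathcal B(h+z^{n-2}H+z^{n-1}Z)=\mathcal B(h)+\operatorname{div}_{h_0}\operatorname{div}_{h_0}H+q_h(H)-\tfrac{n-1}2\langle\mathring h_1,Z\rangle .\tag{6.2}$$
Here $\mathring h_1=\operatorname{tf}\,\partial_z(h+z^{n-2}H)|_{z=0}$. The term $q_h(H)$ is a polynomial in the undifferentiated components of $H$, with $q_h(0)=0$. Its coefficients depend smoothly on a finite jet of $h$, and its linear part vanishes for $h=e$.

*Proof.* Since $H$ is trace-free, $\log\det h$ changes by $O(z^{n-1})$, so $\vartheta$ changes by $O(z^{n-2})$. Also $\mathcal N$ changes by $O(z^{n-3})$. Thus $\rho$ changes by $O(z^{n-1})$, and $\varphi_1,\dots,\varphi_{n-2}$ are unchanged. Now consider the three terms of $\mathcal N(e^\varphi h)$.

- The curvature term changes by $z^{n-2}\big(\operatorname{div}\operatorname{div}H-\langle\operatorname{Ric}(h_0),H\rangle\big)+O(z^{n-1})$.
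- The corrected $\vartheta$ is $O(z)$ and changes by $O(z^{n-2})$, so its square changes by $O(z^{n-1})$.
- The term $|\operatorname{tf}(h^{-1}h')|^2$ does not depend on $\varphi$. Its $z^{n-2}$ coefficient changes by a polynomial in $H$ plus $2(n-1)\langle\mathring h_1,Z\rangle$. At $h=e$ that polynomial has no linear part. ∎

We use the double divergence in (6.2) to move the obstruction into a small ball. There we remove it algebraically with $Z$, after arranging that $\mathring h_1\ne0$.

**Making $\mathring h_1$ nonzero.** Fix a ball $V\Subset\operatorname{int}\omega$, and take $\psi\in C_c^\infty(\operatorname{int}\omega)$ equal to $y^1y^2$ near $\overline V$. Define a symmetric tensor $\Theta$ by
$$\Theta_{11}=-\Theta_{22}=2\partial_1\partial_2\psi,\qquad \Theta_{12}=(\partial_2^2-\partial_1^2)\psi,$$
with all other components zero. It is trace-free, nowhere zero on $\overline V$, and satisfies $\partial_A\partial_B\Theta_{AB}=0$.

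Let $h^\lambda,\hat h^\lambda$ be the two dilated families, and set
$$h=(1-\chi)h^\lambda+\chi\hat h^\lambda+\sqrt\lambda\,z\,\zeta(z)\,\Theta .$$
The last term solves the linearization of (6.1) at $e$. Hence $\rho(h)=O(\lambda)$ in $C^\infty$, and so $\varphi[h]$ and $\mathcal B(h)$ are $O(\lambda)$ in $C^\infty$. Also $\mathcal B(h)$ is supported in $\omega$.

**Moving the obstruction.** Let $S,R$ be the operators of Lemma 3.2 for $A_2$ on the connected annulus $\omega\subset\mathbb R^{n-1}$, with the ball $V$. We seek $\phi$ supported in $\omega$ such that
$$\mathcal B(h+z^{n-2}H)=-R\phi,\qquad H=\operatorname{tf}_{h_0}S\phi .$$
By (3.2) and (6.2), this equation reads
$$\phi=-\mathcal B(h)-\big(\operatorname{div}_{h_0}\operatorname{div}_{h_0}\operatorname{tf}_{h_0}-A_2\big)S\phi-q_h(H).$$

Fix $p>n$. For each $m$ and all sufficiently small $\lambda$, the right side is a contraction on a small ball in the space of $W^{m,p}$ functions supported in $\omega$. The iteration starting at $0$ does not depend on $m$. So the $L^p$ solution satisfies $\|\phi\|_{W^{m,p}}=O(\lambda)$ as $\lambda\to0$, for every $m$.

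Moreover, $\phi$ is smooth for all $\lambda$ below a single threshold. The only terms on the right that do not gain a derivative have the form $a\cdot\partial^2S\phi$, with $a$ smooth and $O(\lambda)$. So Lemma 5.2, on a large torus, applies inductively.

**Removing it.** We have $\mathring h_1=\sqrt\lambda\,\Theta+O(\lambda)$ in $C^\infty$, and $R\phi\in C_c^\infty(V)$. Therefore
$$Z=-\frac2{n-1}\,(R\phi)\,\frac{\mathring h_1}{|\mathring h_1|^2}$$
is smooth, supported in $V$, and $O(\sqrt\lambda)$ in $C^\infty$. By (6.2), the family $h^*=h+\zeta\,(z^{n-2}H+z^{n-1}Z)$ satisfies $\mathcal B(h^*)=0$. The data
$$D^\sharp=\big(dz^2+e^{\zeta\varphi[h^*]}h^*,\ 0,\ \tau\big)$$
have properties 1–4. ∎

## 7. Three dimensions: proof of Theorem 3(c)

Let $n=3$, and consider smooth data, not necessarily vacuum, with $g=z^{-2}(dz^2+h)$. Put $\nu=z\partial_z$ and write
$$\pi:=K-\tau g=z^{-2}a\,dz^2+2z^{-1}b_A\,dy^Adz+z^{-1}\mu_{AB}\,dy^Ady^B .$$
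Here $a,b,\mu$ are smooth and $a=O(z)$. Set $L=\frac12h^{-1}h'$, $\ell=\operatorname{tr}L$ and $\mathsf M=h^{-1}\mu$. Let $\mathsf D$ and $\mathsf k$ be the connection and Gauss curvature of $h_z$.

**Lemma 7.1.** Condition (W) holds if and only if $a=z^2\gamma$ and $b=z\beta$ with $\gamma,\beta$ smooth, and the following hold at $z=0$:
$$
\begin{gathered}
h'=-2\tau\mu,\qquad \beta=\operatorname{div}\mu-d\operatorname{tr}\mu,\qquad \mu'=-\tau\mu h^{-1}\mu-\gamma h,\\
\ell'+\tau\operatorname{tr}\mathsf M'+\mathsf k+(1-\tau^2)\det \mathsf M=0 .
\end{gathered}\tag{7.1}
$$

*Proof.* The level sets of $z$ have second fundamental form $S_{AB}=z^{-2}(-h+\frac z2h')_{AB}$. The components of $C$ are
$$
\begin{aligned}
C_{ABC}&=z^{-1}(\mathsf D_A\mu_{BC}-\mathsf D_B\mu_{AC})+S_{AC}b_B-S_{BC}b_A,\\
C_{\nu AB}&=\mu'_{AB}-\mu_{AC}L^C_B-\mathsf D_Ab_B-S_{AB}a,\\
C_{\nu A\nu}&=zb_A'-b_A+zL_A^Bb_B-\mathsf D_Aa,
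\end{aligned}
$$
and $C_{AB\nu}=C_{\nu BA}-C_{\nu AB}$. The bound $|C|_g=O(z^3)$ says that the three displayed lines are $O(1)$, $O(z)$ and $O(z^2)$ respectively.

In two dimensions $C_{ABC}$ is determined by its trace over $A,C$. So the first condition says that $b=z\beta$, with $\beta$ as in (7.1). The second then says that $a=z^2\gamma$ and that $\mu'=\mu L-\gamma h$ at $z=0$. The third follows from these.

Assume these conditions. The Gauss, Codazzi and Riccati equations give, with $E^\top$ the tangential endomorphism,
$$
\begin{aligned}
E^\top&=z\big(L+\tau \mathsf M+\operatorname{tr}(L+\tau \mathsf M)\,\mathrm{Id}\big)+z^2\big((\mathsf k+\tau\gamma+\det \mathsf M)\,\mathrm{Id}-L'-\ell L\big)+O(z^3),\\
E_{\nu A}&=z(\operatorname{div}L-d\ell+\tau\beta)_A+O(z^2),\\
E_{\nu\nu}&=z(\ell+\tau\operatorname{tr}\mathsf M)+z^2(2\tau\gamma-\ell'-\operatorname{tr}L^2)+O(z^3).
\end{aligned}
$$
The bound $|E|_g=O(z^3)$ says that these are $O(z^3)$, $O(z^2)$ and $O(z^3)$.

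The $z$-coefficient of $E^\top$ vanishes exactly when $L=-\tau \mathsf M$ at $z=0$. In that case $E_{\nu A}=O(z^2)$, and $\mathsf M'=\tau \mathsf M^2-\gamma\,\mathrm{Id}$ at $z=0$. The $z^2$ Taylor coefficient of $E_{\nu\nu}$ is then
$$\tau\operatorname{tr}\mathsf M'+2\tau\gamma-\tau^2\operatorname{tr}\mathsf M^2=0.$$
By the identity $\mathsf M^2-(\operatorname{tr}\mathsf M)\mathsf M=-(\det \mathsf M)\,\mathrm{Id}$, the $z^2$ Taylor coefficient of $E^\top$ is the last expression in (7.1) times $\mathrm{Id}$. ∎

Since $\rho=\operatorname{tr}E$ and $J$ is a trace of $C$, condition (W) implies $\Phi=O(z^3)$. The Bianchi identities reduce the remaining obstruction to one function.

**Lemma 7.2.** If (W) holds and $J(\nu)=O(z^4)$, then $\Phi=O(z^4)$.

*Proof.* Use a $g$-orthonormal frame $\nu,e_A$ with $e_A/z$ smooth. Modulo $O(z)$, it is parallel along $\nu$, and $\nabla_{e_A}\nu=-e_A$, $\nabla_{e_A}e_B=\delta_{AB}\nu$. So any 2-tensor $T$ with frame components in $z^3C^\infty$ satisfies
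$$\nabla^iT_{iA}=T_{\nu A}-T_{A\nu}+O(z^4),\qquad\nabla^iT_{i\nu}=\operatorname{tr}T+O(z^4).\tag{7.2}$$

Let $B_{ij}=\epsilon_i{}^{kl}\nabla_kK_{lj}$. Its antisymmetric part is dual to $J$. By the Ricci identity in dimension three, $\nabla^iB_{ij}$ is a constant multiple of the dual of the commutator $[\operatorname{Ric},K]$. This commutator equals $[E,\pi]$, which is $O(z^4)$. The first formula in (7.2) gives $J(e_A)=O(z^4)$. Thus $|J|_g=O(z^4)$.

The contracted Bianchi identity gives
$$\nabla^iE_{ij}-\tfrac12\nabla_j\rho=(\operatorname{tr}K)J_j-K_j^lJ_l-K^{il}C_{ijl}=\tau J_j+O(z^4).$$
By (7.2), the $\nu$-component of the left side is $\rho-\frac32\rho+O(z^4)$. Hence $\rho=O(z^4)$. ∎

**Construction of $D^\sharp$.** Interpolate the fields $h,\gamma,\beta,\mu$ of the two dilated data sets linearly with $\chi$. Then restore the four conditions (7.1), in order, by adding $\zeta(z)$ times

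- $z\,c_1(y)$ to $h$,
- $c_2(y)$ to $\beta$,
- $z\,c_3(y)$ to $\mu$,
- $z^2c_4(y)\,h|_{z=0}$ to $h$.

Each condition determines the corresponding $c_i$ explicitly, and no step disturbs an earlier one. The $c_i$ are $O(\lambda)$ in $C^\infty$. They vanish outside $\omega$, because the given data satisfy (7.1). The resulting data satisfy (W).

Finally add $\zeta(z)z^3c_5(y)\,g$ to $K$. This preserves (W) and changes $J(\nu)$ by $-6z^3c_5$ near $z=0$. Choose $c_5$ so that $J(\nu)=O(z^4)$. It is again $O(\lambda)$ and supported in $\omega$. By Lemma 7.2, the data have properties 1–4. ∎

**Remark 7.3.** Let $\tau=1$, so that $\Lambda=0$, and let $D$ be smooth vacuum data satisfying (W). As conformal data take the metric $\bar g$, the second fundamental form $z\pi$, and the conformal factor $z$, with constant normal derivative of modulus one.

Up to signs, the conformal constraint equations of [F] then give the Schouten components $z^{-1}(\bar\nabla^2z+z\pi)$ and $\pi(\partial_z,\cdot)$, and the rescaled Weyl components $z^{-1}E$ and $z^{-1}B$. The remaining scalar field vanishes near $\partial M$, because $|dz|=1$ there. All these fields are smooth by (W) and Lemma 7.1. So the glued data are smooth initial data for the conformal field equations.

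**Proof of Corollary 4.** At each of the two points, apply Theorem 2, or Theorem 3(b) or (c), with $\hat D=D_{\mathbb H}$. Both data sets are then exactly hyperbolic, with $K=\tau g$, on $B_\lambda$. Remove $\overline B_{\lambda/4}$ from each manifold. Identify the two half-annuli $B_\lambda\setminus\overline B_{\lambda/4}$ by inversion in the hemisphere of radius $\lambda/2$. This inversion is a hyperbolic isometry that is smooth up to $z=0$, so the data fit together and retain the stated property. ∎
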